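\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts,cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\Oh}{\mathcal O}

\begin{document}
\title[Eigenelements of a thin junction with a heavy node]
{Asymptotic expansions for the eigenelements of a thin graph-like junction with a heavy node: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three tubes of variable radius of order $\e$ meet in a node of size $\e$ and density $\e^{-\alpha}$, $0\le\alpha\le1$. Mel'nyk obtained complete asymptotic expansions for the eigenvalues and eigenfunctions of this junction by matching, with a separate construction for each of four classes of $\alpha$. We give one short proof for all of them. The resolvent is expanded on a circle around a limit eigenvalue, where every coefficient solves the same uniquely solvable problem on the graph. Two contour integrals then give the eigenelements. Double limit eigenvalues are covered as well.
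\end{abstract}

\keywords{thin graph-like junction, concentrated mass, asymptotic expansion, resolvent}

\maketitle
\tableofcontents

\section{Introduction}

Thin branching domains model acoustic, elastic and quantum networks, and one wants to know how much of their spectrum can be read from the graph to which they shrink. For Neumann conditions, convergence of the eigenvalues was established in \cite{KZ,RS,EP}; recent norm-resolvent estimates are given in \cite{CEK,CW}. For straight tubes and constant density, Grieser \cite{G} derived complete expansions from the scattering matrix of the node; see also \cite{MV}.

Mel'nyk \cite{M} allowed tubes of variable radius and a concentrated mass of density $\e^{-\alpha}$ in the node. By the matching technique of \cite{KM} he constructed expansions of all orders for $\alpha=0$, for irrational and for rational $\alpha\in(0,1)$, and for $\alpha=1$ (Theorems 3.1, 4.1, 4.2 and 5.1 of \cite{M}). We know of no other proof of these theorems. Two questions arise.
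\begin{itemize}
\item Can the four constructions be replaced by a single, simpler one?
\item What happens at a multiple eigenvalue of the limit problem?
\end{itemize}
Both are answered by Theorem~\ref{main}. Its proof uses nothing from \cite{M}.

\subsection{Statement of the problem}
Let $\bar x_i$ be the pair of coordinates of $x\in\mathbb R^3$ other than $x_i$. The tubes are
$$
\Omega_\e^{(i)}=\{x:\ \e\ell_0<x_i<\ell_i,\ |\bar x_i|<\e h_i(x_i)\},\qquad i=1,2,3,
$$
where $0<\ell_0<\frac13$ and $\ell_i\ge1$. The functions $h_i\in C^\infty[0,\ell_i]$ are positive, and constant on $[0,d]$ and on $[\ell_i-d,\ell_i]$ for some $d>0$. The node is $\Omega^{(0)}_\e=\e\,\Xi^{(0)}$, where $\Xi^{(0)}$ is a bounded domain whose boundary contains the disks $\{\xi_i=\ell_0,\ |\bar\xi_i|<h_i(0)\}$. Gluing the tubes to the node along these disks gives the junction $\Omega_\e$, which is assumed to be Lipschitz.

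Fix $\alpha\in[0,1]$. The density $\rho_\e$ equals $1$ in the tubes and $\e^{-\alpha}\varrho_0(x/\e)$ in the node, where $\varrho_0$ lies between two positive constants. The spectral problem is
\begin{equation}\label{P}
-\Delta u=\lambda\rho_\e u\ \text{ in }\Omega_\e,\qquad u=0\ \text{ on the ends }x_i=\ell_i,\qquad \partial_\nu u=0\ \text{ elsewhere on }\partial\Omega_\e .
\end{equation}
Let $\mathcal H_\e$ consist of the functions in $H^1(\Omega_\e)$ that vanish on the three ends, and put
$$
a_\e(u,v)=\frac1{\pi\e^2}\int_{\Omega_\e}\nabla u\cdot\nabla v\,dx,\qquad
b_\e(u,v)=\frac1{\pi\e^2}\int_{\Omega_\e}\rho_\e uv\,dx,\qquad \|u\|^2=a_\e(u,\bar u).
$$
The eigenvalues $\lambda_1(\e)\le\lambda_2(\e)\le\dots$ of \eqref{P} have real $a_\e$-orthonormal eigenfunctions $e_1,e_2,\dots$. The eigenfunctions of \cite{M} are $u_n^\e=e_n/\sqrt\pi$. We write
$$
\delta=\e^{1-\alpha},\qquad \delta_0=\lim_{\e\to0}\delta\in\{0,1\},\qquad m=\frac1\pi\int_{\Xi^{(0)}}\varrho_0\,d\xi .
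$$

Let $\mathcal H_0$ be the space of triples $w=(w^{(i)})$ with $w^{(i)}\in H^1(0,\ell_i)$, $w^{(i)}(\ell_i)=0$ and a common value $w(0)$ at the vertex. Put
$$
a_0(w,v)=\sum_i\int_0^{\ell_i}h_i^2\,w^{(i)\prime}v^{(i)\prime}dx_i,\qquad
b_0(w,v)=\sum_i\int_0^{\ell_i}h_i^2\,w^{(i)}v^{(i)}dx_i+\delta_0m\,w(0)v(0).
$$
The \emph{limit problem} is $a_0(W,\cdot)=\Lambda b_0(W,\cdot)$ in $\mathcal H_0$, that is,
\begin{equation}\label{L}
-(h_i^2W^{(i)\prime})'=\Lambda h_i^2W^{(i)},\qquad \sum_ih_i^2(0)W^{(i)\prime}(0)+\Lambda\delta_0mW(0)=0 .
\end{equation}
Its eigenvalues are $0<\Lambda_1\le\Lambda_2\le\dots$, with real $a_0$-orthonormal eigenfunctions $W_n$.

Our aim is to expand $\lambda_n(\e)$ and $e_n$ in powers of $\e$ with exponents in
$$
S=\{j+k(1-\alpha):\ j,k\in\mathbb N_0\}.
$$
This set is closed under addition and has finitely many points in each bounded interval. It equals $\mathbb N_0$ for $\alpha\in\{0,1\}$ and lies in $n_0^{-1}\mathbb N_0$ for $\alpha=m_0/n_0$. Its elements always have the form $k-p\alpha$ with $k,p\in\mathbb N_0$. Let $\sigma$ be its least positive element: $\sigma=1-\alpha$ for $\alpha<1$, and $\sigma=1$ for $\alpha=1$. For numbers and matrices, $t(\e)\approx\sum_s\e^st_s$ means that $t(\e)-\sum_{s<M}\e^st_s=\Oh(\e^M)$ for every $M$.

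\subsection{Comments on the result and the method}
The study of concentrated masses goes back to S\'anchez-Palencia \cite{SP}. Complete expansions for a string were found in \cite{GNOS}, and other branched structures are treated in \cite{GGP}. For \eqref{P} and a simple $\Lambda_n$ we prove that
$$
\lambda_n(\e)\approx\Lambda_n+\sum_{s\in S,\ s\ge\sigma}\e^s\mu_{s,n},
$$
compute $\mu_{\sigma,n}$, and approximate $e_n$ to any order in the energy norm. The radii may vary for every $\alpha$, whereas \cite{M} takes them constant when $\alpha>0$.

The proof has three ingredients.
\begin{enumerate}
\item In a tube we use Rayleigh's series \cite{R}, which expresses an axisymmetric solution through its values on the axis. It replaces the problems on cross-sections and the boundary layers at the ends.
\item The node enters through one holomorphic $3\times3$ matrix, a Neumann-to-Dirichlet analogue of the scattering matrix of \cite{MV,G}. The corrector near the node decays and is simply added, as in the compound expansions of \cite{MNP}. No matching is needed.
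\item We expand the resolvent away from the spectrum, so no solvability conditions occur. The passage to the eigenelements is Kato's reduction by a contour integral \cite{K}, in the two-moment form used in numerical analysis \cite{SS,B}.
\end{enumerate}
None of these devices is new. The contribution here is their combination.

Four points in the formulation of \cite{M} have to be adjusted.
\begin{itemize}
\item Only $h_i\in C^1$ is stated there, but the recursion needs all derivatives; the problem for $u_4$ already contains $h_i'''$. We assume smoothness explicitly.
\item The construction there rests on the assertion that every $\Lambda_n$ is simple. This can fail: for $\ell_i=h_i=1$, the functions $W^{(i)}=a_i\sin\pi x_i$ with $\sum a_i=0$ form a two-dimensional eigenspace. We treat this case too. For a double $\Lambda_n$ and irrational $\alpha$ our exponents are $k-p\alpha$ with integers $k,p$, and we do not claim that $p\ge0$.
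\item For irrational $\alpha$, the partial sums of order $M$ in \cite{M} are restricted to $k\le M$. This discards terms such as $\e^{(M+1)(1-\alpha)}$, which need not be $o(\e^M)$. We keep all exponents up to $M$.
\item Some printed formulas for the coefficients lack a term; see Remark~\ref{coef}.
\end{itemize}

Section~\ref{S2} contains elementary estimates. The resolvent is expanded in Section~\ref{S3} and the eigenelements in Section~\ref{S4}. Throughout, $\e$ is small and constants do not depend on it.

\section{Auxiliary inequalities and statements}\label{S2}

Let $\Xi$ be $\Xi^{(0)}$ with the half-cylinders $\Xi^{(i)}=\{\xi_i>\ell_0,\ |\bar\xi_i|<h_i(0)\}$ attached. Let $\Xi^*$ be the bounded Lipschitz domain obtained by cutting them at $\xi_i=\ell_0+1$. Poincar\'e's inequality gives
\begin{equation}\label{Po}
\|V\|_{H^1(\Xi^*)}\le C\|\nabla V\|_{L^2(\Xi^*)}\qquad\text{if }\int_{\Xi^{(0)}}\varrho_0V\,d\xi=0 .
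\end{equation}
For $u\in\mathcal H_\e$, let $\hat u_i(x_i)$ be the mean of $u$ over the cross-section of the $i$-th tube, and let $\hat u_0$ be its $\rho_\e$-weighted mean over the node. Denote by $\Gamma_\e$ the lateral surface of the tubes.

\begin{lemma}\label{ineq}
For $u\in\mathcal H_\e$,
\begin{gather}
\sum_i\int_{\e\ell_0}^{\ell_i}h_i^2|\hat u_i'|^2dx_i\le(1+C\e^2)\|u\|^2,\qquad |\hat u_i(\e\ell_0)-\hat u_0|\le C\sqrt\e\,\|u\|,\label{i1}\\
0\le b_\e(u,\bar u)-\sum_i\int_{\e\ell_0}^{\ell_i}h_i^2|\hat u_i|^2dx_i-\delta m|\hat u_0|^2\le C\e\|u\|^2,\label{i2}\\
|\hat u_0|^2+b_\e(u,\bar u)\le C\|u\|^2,\qquad \int_{\Gamma_\e}|u|\le C\e\|u\|.\label{i3}
\end{gather}
\end{lemma}

\begin{proof}
The function $\hat u_i$ is the mean of $u(x_i,\e h_i(x_i)y)$ over $|y|<1$. Hence $\hat u_i'$ is the mean of $(1,\e h_i'y)\cdot\nabla u$, which gives the first inequality. The second follows from \eqref{Po} and the trace theorem for $V=u(\e\,\cdot)-\hat u_0$, because $\|\nabla V\|^2_{L^2(\Xi^*)}\le\pi\e\|u\|^2$.

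The difference in \eqref{i2} equals $b_\e(r,\bar r)$, where $r=u-\hat u_i$ in $\Omega_\e^{(i)}$, $i=0,\dots,3$. It is bounded by \eqref{Po} in the node and by Poincar\'e's inequality on the cross-sections. Since $\hat u_i(\ell_i)=0$, the first bound in \eqref{i3} follows. For the last one, integrate the trace inequality $\oint|u|\le C\int(\e^{-1}|u|+|\nabla u|)$ for the cross-sections and use the Cauchy--Schwarz inequality.
\end{proof}

The next lemma is the usual minimax comparison of \cite{KZ,RS,EP}.

\begin{lemma}\label{conv}
For every $n$, $\lambda_n(\e)\to\Lambda_n$ as $\e\to0$. Each $\Lambda_n$ has multiplicity at most two.
\end{lemma}

\begin{proof}
For real $u\in\mathcal H_\e$ define $Ju\in\mathcal H_0$ by
$$
(Ju)^{(i)}=\hat u_i(\max\{x_i,\e\ell_0\})+\big(\hat u_0-\hat u_i(\e\ell_0)\big)(1-x_i/\ell_i).
$$
By Lemma~\ref{ineq}, with $\theta=C(\sqrt\e+|\delta-\delta_0|)\to0$,
$$
a_0(Ju,Ju)\le(1+\theta)\|u\|^2,\qquad b_0(Ju,Ju)\ge b_\e(u,u)-\theta\|u\|^2 .
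$$
On the span of $e_1,\dots,e_n$ the last expression is at least $(\lambda_n^{-1}-\theta)\|u\|^2$. If this factor is positive, $J$ is injective on the span, and the minimax principle gives $\Lambda_n^{-1}\ge(\lambda_n^{-1}-\theta)/(1+\theta)$. Otherwise that inequality is trivial.

Conversely, send $w\in\mathcal H_0$ to the function equal to $w(0)$ in the node and to
$$
w^{(i)}(x_i)+\big(w(0)-w^{(i)}(\e\ell_0)\big)\frac{\ell_i-x_i}{\ell_i-\e\ell_0}
$$
in the $i$-th tube. Since $|w(0)-w^{(i)}(\e\ell_0)|^2\le C\e\,a_0(w,w)$, this map satisfies the same two inequalities with the problems interchanged. Thus $\lambda_n^{-1}\to\Lambda_n^{-1}$.

On each edge, the solutions of \eqref{L} vanishing at $\ell_i$ form a line. If some eigenfunction has $W(0)\ne0$, every eigenfunction for that eigenvalue is therefore determined by its value at the vertex. Otherwise it is determined by the three numbers $W^{(i)\prime}(0)$, which obey one linear relation.
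\end{proof}

From now on fix a limit eigenvalue $\Lambda$ and a circle $\mathcal C$ centred at $\Lambda$ whose closed disk contains neither $0$ nor another limit eigenvalue. By Lemma~\ref{conv}, $|1-z/\lambda_k(\e)|$ is bounded away from zero uniformly in $k$ and $z\in\mathcal C$. So, for $F\in\mathcal H_\e^*$, the solution of $a_\e(u,\cdot)-zb_\e(u,\cdot)=F$ satisfies
\begin{equation}\label{res}
u=\sum_k\frac{F(e_k)}{1-z/\lambda_k(\e)}\,e_k,\qquad \|u\|\le C\|F\|_{\mathcal H_\e^*}.
\end{equation}

\section{Asymptotic expansion for a problem with a source}\label{S3}

Take real $\varphi^{(i)}\in C_0^\infty(0,\ell_i)$. Let $\varphi$ equal $\varphi^{(i)}(x_i)$ in the $i$-th tube and $0$ in the node. We expand the solution $u(z)\in\mathcal H_\e$ of
\begin{equation}\label{src}
a_\e(u,v)-zb_\e(u,v)=b_\e(\varphi,v)\qquad\forall\,v\in\mathcal H_\e .
\end{equation}
All estimates are uniform in $z\in\mathcal C$.

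\subsection{Regular part of the expansion}
Consider one tube, drop the index $i$, and put $r=|\bar x|$ and $D=\partial_x^2+z$. For a smooth function $f(x)$ set
\begin{equation}\label{Ray}
g=Df+\varphi,\qquad U=f+\sum_{j\ge1}\beta_j\,r^{2j}D^{j-1}g,\qquad \beta_j=\frac{(-1/4)^j}{(j!)^2}.
\end{equation}
We have $\Delta_{\bar x}r^{2j}=4j^2r^{2j-2}$ and $4j^2\beta_j=-\beta_{j-1}$. Hence, if the sum is stopped at $j=M$, telescoping gives
\begin{equation}\label{tel}
(\Delta+z)U+\varphi=\beta_Mr^{2M}D^Mg=\Oh(\e^{2M}).
\end{equation}
The Neumann condition reads $(\partial_r-\e h'\partial_x)U=0$ at $r=\e h$. After division by $-\e h/2$ it becomes the formal equation
\begin{equation}\label{ode}
g+\frac{2h'}hf'+\sum_{j\ge1}\beta_j(\e h)^{2j}\Big(\frac D{j+1}+\frac{2h'}h\,\partial_x\Big)D^{j-1}g=0 .
\end{equation}
The first two terms add up to $h^{-2}(h^2f')'+zf+\varphi$.

Suppose that a formal series $f=\sum_s\e^sf_s$ solves \eqref{ode}. On an interval where $h$ is constant, \eqref{ode} expresses each coefficient of $g$ linearly through earlier ones, so they all vanish. Thus $U=f$ on $[0,d]$ and on $[\ell-d,\ell]$.

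\subsection{Inner part of the expansion}
Let $\mathcal V$ be the space of $V\in H^1_{\rm loc}(\overline\Xi)$ such that $\nabla V\in L^2(\Xi)$, $\int_{\Xi^{(0)}}\varrho_0V=0$, and the mean of $V$ over the cross-section of $\Xi^{(i)}$ does not depend on $\xi_i$. Call this mean $t_i(V)$ and put $V^\flat=V-t_i(V)$ in $\Xi^{(i)}$.

By \eqref{Po} and Poincar\'e's inequality on a disk, $\|\nabla V\|_{L^2(\Xi)}$ controls $t_i(V)$, $\|V\|_{L^2(\Xi^{(0)})}$ and $\|V^\flat\|_{L^2(\Xi^{(i)})}$. So it is a Hilbert norm on $\mathcal V$, and the form
$$
\mathfrak a_\kappa(V,\psi)=\frac1\pi\Big(\int_\Xi\nabla V\cdot\nabla\psi-\kappa_0\int_{\Xi^{(0)}}\varrho_0V\psi-\kappa_1\sum_i\int_{\Xi^{(i)}}V^\flat\psi^\flat\Big)
$$
is bounded. For small $\kappa=(\kappa_0,\kappa_1)\in\mathbb C^2$, a Neumann series gives unique $N_j(\kappa)\in\mathcal V$, holomorphic in $\kappa$, with
\begin{equation}\label{N}
\mathfrak a_\kappa(N_j(\kappa),\psi)=t_j(\psi)\qquad\forall\,\psi\in\mathcal V,\quad j=1,2,3 .
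\end{equation}
Put $B_{ij}(\kappa)=t_i(N_j(\kappa))$. Note that $B_{ij}(0)=\mathfrak a_0(N_i(0),N_j(0))$ is symmetric.

Expand $N_j^\flat$ in the nonconstant Neumann eigenfunctions of the cross-section, whose eigenvalues $\omega$ are bounded away from zero. By \eqref{N}, each coefficient solves $y''=(\omega-\kappa_1)y$. It is square integrable, so it is a multiple of $\exp(-\sqrt{\omega-\kappa_1}\,\xi_i)$. Hence $V=N_j(\kappa)$ satisfies, uniformly in small $\kappa$,
\begin{equation}\label{dec}
\|V^\flat\|_{H^1(\Xi^{(i)}\cap\{\xi_i>R\})}\le Ce^{-\eta R}\qquad(R\ge\ell_0)
\end{equation}
with some $\eta>0$. By Cauchy's formula, so does each Taylor coefficient of $N_j$.

\subsection{Recurrent problems on the graph}
Fix a smooth function $\chi$ equal to $1$ on $[0,d/2]$ and supported in $[0,d)$. Given functions $f^{(i)}$ and a number $c$, define $U^{(i)}$ by \eqref{Ray} and put
$$
p_i=h_i^2(0)f^{(i)\prime}(\e\ell_0),\qquad \kappa=(z\e\delta,\,z\e^2),\qquad V=\e\sum_jp_jN_j(\kappa).
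$$
Our ansatz is
\begin{equation}\label{ans}
w=c+V(x/\e)\ \text{ in }\Omega_\e^{(0)},\qquad w=U^{(i)}+\chi(x_i)V^\flat(x/\e)\ \text{ in }\Omega^{(i)}_\e .
\end{equation}
Besides \eqref{ode} we impose
\begin{equation}\label{vc}
f^{(i)}(\ell_i)=0,\qquad f^{(i)}(\e\ell_0)=c+\e\sum_jB_{ij}(\kappa)p_j,\qquad \sum_ip_i+z\delta mc=0 .
\end{equation}
The second condition makes $w$ continuous. The third is the balance of fluxes in the node.

Substitute formal series $f=\sum_{s\in S}\e^sf_s$ and $c=\sum_{s\in S}\e^sc_s$ into \eqref{ode} and \eqref{vc}. Expand $B$, and the values at $\e\ell_0$, by Taylor's formula at $0$. The coefficient of $\e^s$ gives
\begin{equation}\label{rec}
\begin{gathered}
h_i^{-2}(h_i^2f_s^{(i)\prime})'+zf^{(i)}_s=-F^{(i)}_s,\qquad f_s^{(i)}(\ell_i)=0,\\
f^{(i)}_s(0)-c_s=A^{(i)}_s,\qquad \sum_ih_i^2(0)f_s^{(i)\prime}(0)+z\delta_0mc_s=E_s .
\end{gathered}
\end{equation}
Here $F_0=\varphi$ and $A_0=E_0=0$. For $s>0$ the right-hand sides depend only on earlier coefficients.

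Integrating the equations from $x_i=\ell_i$ leaves four linear equations for the four numbers $f_s^{(i)\prime}(\ell_i)$ and $c_s$. The homogeneous system is the limit problem with parameter $z$, and $z$ is not an eigenvalue. So \eqref{rec} determines all $f_s$ and $c_s$ in turn. They are smooth in $x_i$ and holomorphic in $z$ near $\mathcal C$. In particular,
\begin{equation}\label{f0}
f_0=\sum_k\frac{b_0(\varphi,W_k)}{1-z/\Lambda_k}\,W_k,\qquad c_0=f_0(0).
\end{equation}

\subsection{Justification}
Let $\|u\|_*^2=a_\e(u,\bar u)+b_\e(u,\bar u)$, with the integrals taken over the node and the tubes separately. On $\mathcal H_\e$ this norm is uniformly equivalent to $\|\cdot\|$, by \eqref{i3}.

\begin{definition}
A \emph{term} is a triple $Z=(U,c,V)$ of the following kind. Each $U^{(i)}(x_i,\bar\xi_i)$ is a polynomial in $|\bar\xi_i|^2$ with coefficients in $C^\infty[0,\ell_i]$; it is independent of $\bar\xi_i$ on the intervals where $h_i$ is constant, and vanishes at $x_i=\ell_i$. Further, $c$ is a number, and $V\in\mathcal V$ satisfies \eqref{dec}.

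Let $Z^\e$ be the function \eqref{ans} built from $Z$, with $\bar\xi_i=\bar x_i/\e$. We write $u\approx\sum_s\e^sZ_s$ if
\begin{equation}\label{def}
\Big\|u-\sum_{s<M}\e^sZ_s^\e\Big\|_*\le C_M\,\e^{M-1}\qquad\text{for every }M .
\end{equation}
\end{definition}

Rescaling shows that
\begin{equation}\label{size}
\|Z^\e\|_*\le C\e^{-1}\|U\|_{C^1}+C\e^{-1/2}\big(|c|+\|\nabla V\|_{L^2(\Xi)}\big),
\end{equation}
and the factor $\e^{-1}$ may be dropped if $U$ does not depend on $\bar\xi$. So it suffices to check \eqref{def} for large integers $M$. Also, such expansions may be multiplied by numerical ones.

Insert the series $f$ and $c$ into \eqref{ans}, put $r=\e|\bar\xi|$, and expand $p_j$ and $N_j(\kappa)$ by Taylor's formula. The coefficient of $\e^s$ is a term $Z_s(z)=(U_s,c_s,V_s)$, holomorphic in $z$. We have $U_s=f_s$ for $s<2$, and $V_0=0$.

\begin{proposition}\label{prop}
The solution of \eqref{src} satisfies $u(z)\approx\sum_{s\in S}\e^sZ_s(z)$, uniformly in $z\in\mathcal C$.
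\end{proposition}

\begin{proof}
Fix an integer $M\ge2$. Define $w$ by \eqref{ans}, with $f$ and $c$ summed over $s\le M$ and \eqref{Ray} summed over $j\le M$. Then $w$ vanishes on the ends. The lateral Neumann condition for $U^{(i)}$ holds up to $\Oh(\e^{M+1})$, and \eqref{vc} holds up to $\Oh(\e^M)$. For $v\in\mathcal H_\e$ we compute the residual
$$
F(v)=a_\e(w,v)-zb_\e(w,v)-b_\e(\varphi,v),
$$
integrating over each piece separately.

{\bf 1.} Integrate by parts in the tubes and use \eqref{tel}, \eqref{i3} and the equality $U=f$ near the node. The functions $U^{(i)}$ and $\varphi$ contribute
$$
-\sum_ip_i\hat v_i(\e\ell_0)+\Oh(\e^M)\|v\| .
$$

{\bf 2.} The constant $c$ contributes $-z\delta mc\,\hat v_0$.

{\bf 3.} To find the contribution of $V$, define $\psi\in\mathcal V$ by $\psi=v(\e\xi)-\hat v_0$ in $\Xi^{(0)}$ and
$$
t_i(\psi)=\hat v_i(\e\ell_0)-\hat v_0,\qquad \psi^\flat=\chi(\e\xi_i)\big(v(\e\xi)-\hat v_i(\e\xi_i)\big)\ \text{ in }\Xi^{(i)}.
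$$
Since $V$ has zero weighted mean in the node, we may replace $v$ there by $v-\hat v_0$. Since $\chi V^\flat$ has zero mean on every cross-section, we may replace $v$ in the tubes by $v-\hat v_i$. Now move $\chi$ from $V^\flat$ to $v-\hat v_i$. The error is an integral over the support of $\chi'$, where $\xi_i\ge d/(2\e)$, so it is $\Oh(\e^M)\|v\|$ by \eqref{dec}. What remains is, after the substitution $x=\e\xi$ and by \eqref{N},
$$
\e^{-1}\mathfrak a_\kappa(V,\psi)=\sum_ip_i\big(\hat v_i(\e\ell_0)-\hat v_0\big).
$$

Adding the three contributions and using \eqref{vc} and \eqref{i3}, we get
$$
F(v)=-\Big(\sum_ip_i+z\delta mc\Big)\hat v_0+\Oh(\e^M)\|v\|=\Oh(\e^M)\|v\| .
$$
The jump of $w$ at the entrance of the $i$-th tube is the constant $f^{(i)}(\e\ell_0)-c-t_i(V)=\Oh(\e^M)$. Subtracting this constant times $\chi(x_i)$ in that tube gives an element of $\mathcal H_\e$ with residual $\Oh(\e^M)\|v\|$. Hence $\|u-w\|_*=\Oh(\e^M)$ by \eqref{res}.

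Finally, by Taylor's formula, the triple $(U,c,V)$ defining $w$ differs from $\sum_{s<M}\e^sZ_s$ by $\Oh(\e^M)$ in the norms on the right of \eqref{size}. This gives \eqref{def}.
\end{proof}

\section{Asymptotic expansions for the eigenelements}\label{S4}

\subsection{Reduction to a matrix}\label{red}
Let $I=\{k:\Lambda_k=\Lambda\}$, a set of one or two indices. The $W_k$ are linearly independent on the open edges. So we can choose sources $\varphi_j$ with $b_0(\varphi_j,W_k)=\delta_{jk}$ for $j,k\in I$. Let $u_j(z)$ solve \eqref{src} with $\varphi=\varphi_j$, and write
$$
\langle\Phi\rangle=-\frac1{2\pi\mathrm i}\oint_{\mathcal C}\Phi(z)\,\frac{dz}z .
$$
Put $K_{jk}=b_\e(\varphi_j,e_k)$ and $L=\operatorname{diag}(\lambda_k(\e))$ for $j,k\in I$. Regard $\mathbf u=(u_j)_{j\in I}$ and $\mathbf e=(e_k)_{k\in I}$ as columns. By Lemma~\ref{conv}, the eigenvalues inside $\mathcal C$ are exactly those with indices in $I$. So \eqref{res} gives the exact identities
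\begin{equation}\label{mom}
\langle\mathbf u\rangle=K\mathbf e,\qquad \langle z\mathbf u\rangle=KL\mathbf e .
\end{equation}
Consequently,
$$
G:=\big(b_\e(\langle u_j\rangle,\varphi_l)\big)_{j,l}=KK^\top,\qquad H:=\big(b_\e(\langle zu_j\rangle,\varphi_l)\big)_{j,l}=KLK^\top .
$$

Integrating Proposition~\ref{prop} over $\mathcal C$ gives expansions for $\langle u_j\rangle$ and $\langle zu_j\rangle$. Their terms are real, because $Z_s(\bar z)=\overline{Z_s(z)}$. By \eqref{f0}, the leading terms are $W_j$ and $\Lambda W_j$.

For any term $Z$, the number $b_\e(Z^\e,\varphi_l)$ does not depend on $\e$, since $V^\flat$ has zero cross-sectional means. Therefore $G$ and $H$ have expansions over $S$, with leading coefficients $\mathrm{Id}$ and $\Lambda\,\mathrm{Id}$. In particular, $\mathcal R=G^{-1/2}K$ is defined and orthogonal, and
\begin{equation}\label{T}
T:=G^{-1/2}HG^{-1/2}=\mathcal RL\mathcal R^\top,\qquad \mathbf y:=G^{-1/2}\langle\mathbf u\rangle=\mathcal R\,\mathbf e .
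\end{equation}
Both $T\approx\sum_s\e^sT_s$ and $\mathbf y$ have expansions over $S$.

{\it Simple eigenvalue.} Here $\lambda_n(\e)=T$ and $e_n=\pm y_n$, so nothing is left to prove.

{\it Double eigenvalue.} If all $T_s$ are scalar matrices, both eigenvalues of $T$ have the expansion of $\frac12\operatorname{tr}T$, and $\mathbf e=\mathcal R^\top\mathbf y$.

Otherwise let $T_q$ be the first coefficient that is not scalar. The matrix $\e^{-q}(T-\sum_{s<q}\e^sT_s)$ has the same eigenvectors as $T$. It tends to the symmetric matrix $T_q$, whose eigenvalues are distinct. Near $T_q$, eigenvalues and unit eigenvectors are analytic functions of the entries. Hence $L$, and for a suitable choice of signs also $\mathcal R$ and $\mathbf e$, have expansions over the additive semigroup $S'$ generated by $S$ and $\{s-q:\ s\in S,\ s>q\}$. This set has finitely many points in each bounded interval. It lies in $\mathbb Z+\alpha\mathbb Z$, and so in $n_0^{-1}\mathbb N_0$ when $\alpha=m_0/n_0$.

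\subsection{The second term}\label{sec}
At order $\sigma$ in \eqref{rec} we have $F_\sigma=0$. For $0<\alpha<1$ the other data are $A_\sigma=0$ and $E_\sigma=-zmc_0$. For $\alpha\in\{0,1\}$, using $f_0^{(i)\prime\prime}(0)=-zc_0$, we find
$$
A_1^{(i)}=\sum_jB_{ij}(0)h_j^2(0)f_0^{(j)\prime}(0)-\ell_0f_0^{(i)\prime}(0),\qquad
E_1=zc_0\Big(\ell_0\sum_ih_i^2(0)-(1-\alpha)m\Big).
$$
Let $W=W_k$ with $k\in I$, and put $P_i=h_i^2(0)W^{(i)\prime}(0)$. Green's formula for \eqref{rec} and \eqref{L} gives
\begin{equation}\label{Gr}
(z-\Lambda)\Big(\sum_i\int_0^{\ell_i}h_i^2f^{(i)}_\sigma W^{(i)}dx_i+\delta_0mc_\sigma W(0)\Big)=E_\sigma W(0)-\sum_iA^{(i)}_\sigma P_i .
\end{equation}
On the other hand, \eqref{mom} shows that
$$
\langle(z-\Lambda)\mathbf u\rangle=(H-\Lambda G)G^{-1}\langle\mathbf u\rangle=\e^\sigma\big(T_\sigma+o(1)\big)\langle\mathbf u\rangle .
$$
The term of order zero on the left vanishes. Divide the $j$-th row by $\e^\sigma$, take its $b_\e$-product with $W_k$ (extended to the node by $W_k(0)$), and let $\e\to0$. The right side tends to $(T_\sigma)_{jk}/\Lambda$. The left side tends to $\langle\,\cdot\,\rangle$ of \eqref{Gr} for the source $\varphi_j$. In $A_\sigma$ and $E_\sigma$, this integration replaces $f_0$ by $W_j$ and $z$ by $\Lambda$.

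So $T_\sigma$ is the matrix, in the basis $(W_k)_{k\in I}$, of the quadratic form
\begin{equation}\label{Q1}
Q(W)=-m\,(\Lambda W(0))^2\qquad\text{for }0<\alpha<1,
\end{equation}
and, for $\alpha\in\{0,1\}$,
\begin{equation}\label{Q2}
Q(W)=(\Lambda W(0))^2\Big(\ell_0\sum_ih_i^2(0)-(1-\alpha)m\Big)+\Lambda\Big(\ell_0\sum_i\frac{P_i^2}{h_i^2(0)}-\sum_{i,j}B_{ij}(0)P_iP_j\Big).
\end{equation}

\subsection{The main theorem}
Subsections~\ref{red} and~\ref{sec} prove the following.

\begin{theorem}[$0\le\alpha\le1$]\label{main}
{\rm (i)} Let $\Lambda_n$ be simple. Then, for a suitable sign of $u_n^\e$,
$$
\lambda_n(\e)\approx\Lambda_n+\sum_{s\in S,\ s\ge\sigma}\e^s\mu_{s,n},\qquad \sqrt\pi\,u_n^\e\approx\sum_{s\in S}\e^sZ_{s,n},
$$
the second expansion being understood as in \eqref{def}. The coefficients are determined by \eqref{rec} and \eqref{T}. The leading term is $Z_{0,n}=(W_n,W_n(0),0)$, and $\mu_{\sigma,n}=Q(W_n)$.

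{\rm (ii)} Let $\Lambda_n=\Lambda_{n+1}$. Then $\lambda_n(\e)$ and $\lambda_{n+1}(\e)$ have such expansions over a locally finite semigroup $S'$ with $S\subset S'\subset\mathbb Z+\alpha\mathbb Z$. Their coefficients at $\e^\sigma$ are the eigenvalues of $Q$ on the limit eigenspace. If the two series differ, each of the two eigenfunctions, with a suitable sign, has an expansion over $S'$. If they coincide, the pair $\sqrt\pi\,(u_n^\e,u_{n+1}^\e)$ is an orthogonal transform, depending on $\e$, of a pair that has expansions over $S$ with leading terms $W_n$ and $W_{n+1}$.
\end{theorem}

The last alternative cannot be avoided, since a symmetric junction has eigenvalues that are exactly double.

In \cite{M} the approximation is written in matched form, which is a rearrangement of ours. Let $(U_s,c_s,V_s)$ be the terms of an expansion of $\sqrt\pi\,u_n^\e$, and put
$$
\mathcal N_s=c_s+V_s\ \text{ in }\Xi^{(0)},\qquad
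\mathcal N_s=V_s^\flat+\sum_{j\ge0}\frac{\xi_i^j}{j!}\,\partial_{x_i}^jU^{(i)}_{s-j}(0)\ \text{ in }\Xi^{(i)},
$$
where terms with indices outside the exponent set are zero. These functions have no jump at $\xi_i=\ell_0$. Indeed, this is the second condition in \eqref{vc} taken coefficientwise, and it survives contour integration and multiplication by numerical series.

Fix $\gamma\in(0,1)$ and a smooth $\zeta$ with $\zeta(t)=0$ for $t\le2\ell_0$ and $\zeta(t)=1$ for $t\ge3\ell_0$. Put $\zeta_\e=\zeta(x_i/\e^\gamma)$ in the $i$-th tube and $\zeta_\e=0$ in the node. Define
$$
\mathfrak U^{(M)}=\sum_{s\le M}\e^s\big(\zeta_\e U_s+(1-\zeta_\e)\,\mathcal N_s(x/\e)\big)\in\mathcal H_\e .
$$

\begin{corollary}\label{cor}
Let $M\ge1$, and let $M'$ be the least exponent greater than $M$. Then
$$
\big\|\nabla\big(u_n^\e-\pi^{-1/2}\,\mathfrak U^{(M)}\big)\big\|_{L^2(\Omega_\e)}\le C\big(\e^{M'}+\e^{1+\gamma(M'-1/2)}\big).
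$$
If the $h_i$ are constant, the term $\e^{M'}$ may be omitted.
\end{corollary}

\begin{proof}
By \eqref{def} and \eqref{size}, the sum $\sum_{s\le M}\e^sZ_s^\e$ differs from $e_n$ by $\Oh(\e^{M'-1})$ in $\|\cdot\|_*$, and by $\Oh(\e^{M'-1/2})$ if the $h_i$ are constant. In the node it equals $\mathfrak U^{(M)}$. In a tube it differs from $\mathfrak U^{(M)}$ by exponentially small terms (see \eqref{dec}) and by
$$
(1-\zeta_\e)\sum_{s\le M}\e^s\big(U_s-\text{its Taylor polynomial of degree }\lfloor M-s\rfloor\text{ at }x_i=0\big).
$$
This function of $x_i$ is supported where $x_i\le3\ell_0\e^\gamma$. Since $s+\lfloor M-s\rfloor+1\ge M'$, it and its derivative are $\Oh(\e^{\gamma(M'-1)})$. So its norm is $\Oh(\e^{\gamma(M'-1/2)})$. It remains to multiply by $\e$.
\end{proof}

By the triangle inequality, replacing $\pi^{-1/2}$ by $\tau_M=\e/\|\nabla\mathfrak U^{(M)}\|_{L^2(\Omega_\e)}$ at most doubles the error. Corollary~\ref{cor} therefore gives the orders of accuracy stated for the eigenfunctions in all four theorems of \cite{M}.

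\begin{remark}\label{coef}
Formula \eqref{Q1} agrees with \cite{M}. The closed formulas for $\mu_{1,n}$ in \cite[\S3.5 and \S5]{M} omit the integral of $\Phi_1^{(i)}$ that occurs in the solvability condition from which they are derived. For $\alpha=0$, restoring it gives \eqref{Q2}. For variable $h_i$, the equations for $w_k^{(i)}$, $k\ge2$, in \cite[\S3.1]{M} also omit the term $\pi^{-1}\frac{d}{dx_i}\int\partial_{x_i}u_k^{(i)}d\bar\xi_i$, which is Rayleigh's correction. The coefficients should therefore be computed from \eqref{rec} and \eqref{T}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B} W.-J. Beyn, An integral method for solving nonlinear eigenvalue problems, \emph{Linear Algebra Appl.} {\bf 436} (2012) 3839--3863.

\bibitem{CEK} K. Cherednichenko, Yu. Ershova and A. Kiselev, Norm-resolvent convergence for Neumann Laplacians on manifolds thinning to graphs, \emph{Mathematics} {\bf 12} (2024) 1161.

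\bibitem{CW} K. Cherednichenko and C. Wu, Norm-resolvent asymptotics for the Neumann Laplacian on periodic resonant thin structures, arXiv:2610.17294.

\bibitem{EP} P. Exner and O. Post, Convergence of spectra of graph-like thin manifolds, \emph{J. Geom. Phys.} {\bf 54} (2005) 77--115.

\bibitem{GGP} Yu. Golovaty, D. G\'omez and M.-E. P\'erez-Mart\'inez, On eigenvibrations of branched structures with heterogeneous mass density, arXiv:2504.08318.

\bibitem{GNOS} Yu.D. Golovatyi, S.A. Nazarov, O.A. Oleinik and T.S. Soboleva, Eigenoscillations of a string with an additional mass, \emph{Sib. Math. J.} {\bf 29} (1988) 744--760.

\bibitem{G} D. Grieser, Spectra of graph neighborhoods and scattering, \emph{Proc. London Math. Soc.} {\bf 97} (2008) 718--752.

\bibitem{K} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1966).

\bibitem{KM} A.V. Klevtsovskiy and T.A. Mel'nyk, Asymptotic expansion for the solution to a boundary-value problem in a thin cascade domain with a local joint, \emph{Asymptotic Analysis} {\bf 97} (2016) 265--290.

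\bibitem{KZ} P. Kuchment and H. Zeng, Convergence of spectra of mesoscopic systems collapsing onto a graph, \emph{J. Math. Anal. Appl.} {\bf 258} (2001) 671--700.

\bibitem{MNP} V. Maz'ya, S. Nazarov and B. Plamenevskij, \emph{Asymptotic Theory of Elliptic Boundary Value Problems in Singularly Perturbed Domains} (Birkh\"auser, Basel, 2000).

\bibitem{M} T.A. Mel'nyk, Asymptotic approximations for eigenvalues and eigenfunctions of a spectral problem in a thin graph-like junction with a concentrated mass in the node, arXiv:2001.01224. (Numbering and comments refer to this version.)

\bibitem{MV} S. Molchanov and B. Vainberg, Scattering solutions in networks of thin fibers: small diameter asymptotics, \emph{Comm. Math. Phys.} {\bf 273} (2007) 533--559.

\bibitem{R} Lord Rayleigh, On the propagation of sound in narrow tubes of variable section, \emph{Phil. Mag.} (6) {\bf 31} (1916) 89--96.

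\bibitem{RS} J. Rubinstein and M. Schatzman, Variational problems on multiply connected thin strips I, \emph{Arch. Ration. Mech. Anal.} {\bf 160} (2001) 271--308.

\bibitem{SS} T. Sakurai and H. Sugiura, A projection method for generalized eigenvalue problems using numerical integration, \emph{J. Comput. Appl. Math.} {\bf 159} (2003) 119--128.

\bibitem{SP} E. S\'anchez-Palencia, Perturbation of eigenvalues in thermo-elasticity and vibration of systems with concentrated masses, \emph{Lecture Notes in Phys.} {\bf 195} (1984) 346--368.

\end{thebibliography}
\end{document}
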